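\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\MSE}{\operatorname{MSE}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Minimax Model Averaging with Optimal Transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Model averaging seeks an estimator whose mean squared error is close to that of the best of $M$ given models. With $n$ observations and Gaussian noise of variance $\sigma^2$, the Bayesian estimator BMAX, which coincides with $Q$-aggregation, has regret at most $4\sigma^2\log(M/\delta)/n$ with probability $1-\delta$. We determine the optimal remainder by replacing the score function in the dual representation of BMAX with an optimal transport map. The simplest resulting estimator has no tuning parameter. Its expected regret is at most $2\sigma^2\log(M)/n$, and for every $\delta$ its regret is at most $2\sigma^2(\sqrt{\log M}+\sqrt{\log(1/\delta)})^2/n$ with probability $1-\delta$. A two-parameter version attains the minimax regret up to a factor $1+o(1)$ for all relative sizes of $n$, $M$ and $\delta$; in expectation, that regret is $\sigma^2(1-M^{-2/n})$. The oracle inequalities hold for continuous dictionaries as well. We also give efficient procedures with the optimal constants.
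\end{abstract}

\section{Introduction}

We study model averaging in regression with a fixed design. A dictionary $\cH=\{f_1,\dots,f_M\}$ of functions is given, and one observes
\[
y_i=\eta(x_i)+\xi_i,\qquad i=1,\dots,n,
\]
where the $\xi_i$ are independent $\cN(0,\sigma^2)$ variables. The regression function $\eta$ is arbitrary and need not be close to $\cH$. With $\MSE(\hat\eta)=n^{-1}\sum_i(\hat\eta(x_i)-\eta(x_i))^2$, the aim is an \emph{exact oracle inequality}
\begin{equation}\label{eq:oi}
\MSE(\hat\eta)\le \min_j\MSE(f_j)+\Delta
\end{equation}
with the smallest possible $\Delta$, either in expectation or with probability $1-\delta$.

The order of $\Delta$ in expectation is $\sigma^2\min(1,\log(M)/n)$ \cite{Tsy03,Rig12}. Exponentially weighted model averaging (EWMA) achieves $\Delta=4\sigma^2\log(M)/n$ in expectation \cite{LB06,DT08}, but it is suboptimal in deviation. The $Q$-aggregation estimator achieves $\Delta=4\sigma^2\log(M/\delta)/n$ with probability $1-\delta$ \cite{DRZ12}. Dai, Han, Yang and Zhang \cite{DHYZ} proved that $Q$-aggregation with the Kullback--Leibler penalty is a Bayes estimator under an exponentiated least squares loss, called BMAX, which therefore has the same guarantee. Later work has treated affine estimators \cite{Bel18,Peng26}, localized complexities \cite{MVZ23} and exponential weights under random design \cite{HRW26}. To our knowledge, the constant $4$ has remained the best one for \eqref{eq:oi}.

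Two gaps remain. (1) The classical lower bound from sparse normal means \cite{DJHS92} has the constant $2$, not $4$. (2) The exact joint dependence of $\Delta$ on $n$, $M$ and $\delta$ is unknown. This paper closes both gaps with a method that we call \emph{optimal transport model averaging} (OTMA). In its simplest form, one takes the optimal transport map $T$ from the Bayesian marginal law of the observation vector $Y$ to the law of the noise, and returns $Y-T(Y)$. This estimator satisfies \eqref{eq:oi} with
\[
\Delta=\frac{2\sigma^2\log M}{n}\quad\text{in expectation},\qquad
\Delta=\frac{2\sigma^2}{n}\Big(\sqrt{\log M}+\sqrt{\log(1/\delta)}\Big)^2\quad\text{in deviation}.
\]
Both remainders are asymptotically minimax when $M\to\infty$ and $\log M=o(n)$. Without any relation between the parameters, the minimax remainders are asymptotic to
\[
\sigma^2\big(1-M^{-2/n}\big)
\qquad\text{and}\qquad
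\sigma^2\inf_{0<a<1}\frac1a\Big\{\log\frac{1-aM^{-2/n}}{1-a}+\frac2n\log\frac1\delta\Big\},
\]
and OTMA attains these as finite-sample upper bounds. For fixed $\delta$ and $n\ge M$ we also find the second-order term.

Several ingredients come from earlier work. Combining the Monge--Amp\`ere equation with a linear bound on $\log\det$ is a standard way to prove Gaussian inequalities \cite{Cor02}. The contraction theorem of Caffarelli \cite{Caf00} was applied to Gaussian convolutions in \cite{Val07}. Transport maps have been used for denoising in \cite{GS23,Lia25}, where the target of the transport is the law of the signal rather than that of the noise. When $\eta$ is drawn at random from the dictionary, the bound $2\sigma^2\log(M)/n$ on the Bayes risk follows from the I-MMSE formula \cite{GSV05}. Other sources are credited where they are used.

\section{Notations}

Functions are identified with their vectors of values at the design points. Thus
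\[
Y=\eta+\xi\in\R^n,\qquad \xi\sim\cN(0,\sigma^2I),
\]
and $\|\psi-\eta\|^2=n\MSE(\psi)$, where $\|\cdot\|$ is the Euclidean norm. The (unnormalized) regret of an estimator $\psi$ is
\[
R(\psi)=\|\psi-\eta\|^2-\min_j\|f_j-\eta\|^2 .
\]

A \emph{prior} $\pi$ is any probability measure on $\R^n$ with finite second moment, so continuous dictionaries are included. For a finite dictionary, $\pi$ gives weight $\pi_j$ to $f_j$, and the flat prior has $\pi_j=1/M$. Throughout, $\lambda$ is an arbitrary fixed probability measure with finite second moment and finite Kullback--Leibler divergence $\cK(\lambda,\pi)$. We put
\[
f_\lambda=\int f\,\lambda(df),\qquad V(\lambda)=\int\|f-f_\lambda\|^2\,\lambda(df).
\]
The point mass at $f_j$ has $V(\lambda)=0$ and $\cK(\lambda,\pi)\le\log(1/\pi_j)$. Finally, $\Phi$ is the standard normal distribution function and $z_p=\Phi^{-1}(1-p)$. All proofs are in the appendix.

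\section{Model Averaging with Optimal Transport}\label{sec:otma}

For $s>0$, let $p_s$ be the density of the mixture $\pi*\cN(0,s^2I)$. Let $T_s$ be the \emph{Brenier map} from $p_s$ to $\cN(0,s^2I)$, that is, the gradient of a convex function that pushes the first law to the second. It depends only on $\pi$ and $s$.

\begin{lemma}\label{lem:ma}
The map $T_s$ is $1$-Lipschitz. For almost every $x$, the matrix $\nabla T_s(x)$ is symmetric with eigenvalues in $(0,1]$, and
\begin{equation}\label{eq:ma}
\|T_s(x)\|^2\le\|x-f_\lambda\|^2+V(\lambda)+2s^2\cK(\lambda,\pi)+2s^2\log\det\nabla T_s(x).
\end{equation}
\end{lemma}

Given $\nu,c\in(0,1]$, set
\[
\kappa=1-(1-\nu)c^2,\qquad s^2=\frac{\sigma^2}{\nu\kappa}.
\]
The OTMA estimator $\psi_{\nu,c}$ is defined by
\begin{equation}\label{eq:def}
\hat h-(1-\nu)c\,T_s(\hat h)=Y,\qquad \psi_{\nu,c}=\hat h-c\,T_s(\hat h).
\end{equation}
Since $(1-\nu)cT_s$ is a strict contraction, $\hat h$ exists and is unique.

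This definition is modeled on the dual representation of BMAX. By \cite[Lemma 2 and Theorem 1]{DHYZ}, the BMAX estimator $\psi_X(\omega^2,\nu)$ is the posterior mean under the mixture $p_s$, with $s^2=\omega^2/\nu$, at the point $\hat h=\nu^{-1}Y-\nu^{-1}(1-\nu)\psi_X$. That posterior mean is $\hat h+s^2\nabla\log p_s(\hat h)$. Hence, for $\omega^2=\sigma^2/\nu$, BMAX solves \eqref{eq:def} with $c=1$ and with $-s^2\nabla\log p_s$ in place of $T_s$. The same substitution turns $\psi_{1,1}$ into EWMA.

\begin{theorem}\label{th:main}
Let $\nu\in(0,1)$ and $c\in(0,1]$, and put
\[
B=\frac{\nu c^2}{\kappa}\|f_\lambda-\eta\|^2+\nu c^2V(\lambda)+\frac{2\sigma^2c^2}{\kappa}\big(\cK(\lambda,\pi)+n\log c\big).
\]
Then, for every $\eta\in\R^n$,
\[
\E\exp\Big\{\frac{1-\nu}{2\sigma^2}\big(\|\psi_{\nu,c}-\eta\|^2-B\big)\Big\}\le\Big(\frac\kappa\nu\Big)^{n/2}.
\]
\end{theorem}

Taking $c=1$, so that $\kappa=\nu$, and applying the inequalities of Markov and Jensen gives the next statement.

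\begin{corollary}\label{cor:nu}
Let $\nu\in(0,1)$. With probability at least $1-\delta$, the estimator $\psi=\psi_{\nu,1}$ satisfies
\begin{equation}\label{eq:nu}
\|\psi-\eta\|^2\le\|f_\lambda-\eta\|^2+\nu V(\lambda)+\frac{2\sigma^2}{\nu}\cK(\lambda,\pi)+\frac{2\sigma^2}{1-\nu}\log\frac1\delta .
\end{equation}
The same bound without the last term holds in expectation.
\end{corollary}

The oracle inequality for BMAX \cite[Corollary 1]{DHYZ}, at its best admissible $\omega$, is \eqref{eq:nu} with both denominators replaced by $\min(\nu,1-\nu)$. So Corollary~\ref{cor:nu} improves it for every $\nu\ne1/2$, and in particular it allows $\nu$ to approach $1$.

The parameter $c$ matters when $\log M$ is comparable with $n$ or larger. Define
\begin{equation}\label{eq:Psi}
\Psi_0(n,M)=n\big(1-M^{-2/n}\big),\qquad
\Psi(n,M,\delta)=\inf_{0<a<1}\frac1a\Big\{n\log\frac{1-aM^{-2/n}}{1-a}+2\log\frac1\delta\Big\}.
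\end{equation}
For $M\ge2$ and $\delta<1$ the infimum is attained. From $\log(1+x)\le x$ we get
\begin{equation}\label{eq:Psibound}
\Psi\le\Big(\sqrt{\Psi_0}+\sqrt{2\log(1/\delta)}\Big)^2,\qquad \Psi_0\le\min(n,2\log M).
\end{equation}
With the flat prior, $c=M^{-1/n}$ and $\lambda$ a point mass, we have $\cK(\lambda,\pi)+n\log c\le0$. Also $\nu c^2\le\kappa$. Theorem~\ref{th:main} therefore gives the following.

\begin{corollary}\label{cor:Psi}
Take the flat prior, $c=M^{-1/n}$, and $\nu=1-a$ with $a$ a minimizer in \eqref{eq:Psi}. Then $R(\psi_{\nu,c})\le\sigma^2\Psi(n,M,\delta)$ with probability at least $1-\delta$.
\end{corollary}

Here $\nu$ depends on $\delta$. We now turn to $\psi_{1,c}=Y-cT_\sigma(Y)$, which does not. Its deviation bound comes from a general principle. A map $\psi:\R^n\to\R^n$ is \emph{firmly nonexpansive} if $\|\psi(y)-\psi(y')\|^2\le\ip{\psi(y)-\psi(y')}{y-y'}$ for all $y,y'$.

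\begin{lemma}\label{lem:transfer}
Let $\psi$ be firmly nonexpansive, $g\in\R^n$ and $\Gamma\ge0$. Suppose that $\E\|\psi(Y)-\eta\|^2\le\|g-\eta\|^2+\Gamma$ for every $\eta$. Then for every $\eta$ and $\delta\in(0,1)$, with probability at least $1-\delta$,
\[
\|\psi(Y)-\eta\|^2\le\|g-\eta\|^2+\Big(\sqrt\Gamma+\sigma\sqrt{2\log(1/\delta)}\Big)^2 .
\]
\end{lemma}

Bellec and Tsybakov \cite{BT17} used Gaussian concentration of $\|\psi(Y)-\eta\|$ for least squares estimators with a convex penalty. Applied here, that argument leaves a cross term proportional to $\|g-\eta\|$. Lemma~\ref{lem:transfer} avoids it by using the risk bound at a second point between $g$ and $\eta$.

\begin{theorem}\label{th:free}
Let $c\in(0,1]$ and
$\Gamma=c^2\big(V(\lambda)+2\sigma^2\cK(\lambda,\pi)+2n\sigma^2\log c\big)+n\sigma^2(1-c^2)$.
For every $\eta$,
\[
\E\|\psi_{1,c}-\eta\|^2\le c^2\|f_\lambda-\eta\|^2+\Gamma .
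\]
Moreover, for every $\delta\in(0,1)$, with probability at least $1-\delta$,
\[
\|\psi_{1,c}-\eta\|^2\le\|f_\lambda-\eta\|^2+\Big(\sqrt\Gamma+\sigma\sqrt{2\log(1/\delta)}\Big)^2 .
\]
\end{theorem}

Point masses $\lambda$ give the bounds announced in the introduction.

\begin{corollary}\label{cor:free}
For a finite dictionary, the estimator $\psi_{1,1}=Y-T_\sigma(Y)$ satisfies
\[
\E\|\psi_{1,1}-\eta\|^2\le\min_j\big\{\|f_j-\eta\|^2+2\sigma^2\log(1/\pi_j)\big\},
\]
and, for every $\delta\in(0,1)$, with probability at least $1-\delta$,
\[
\|\psi_{1,1}-\eta\|^2\le\min_j\Big\{\|f_j-\eta\|^2+2\sigma^2\Big(\sqrt{\log(1/\pi_j)}+\sqrt{\log(1/\delta)}\Big)^2\Big\}.
\]
With the flat prior and $c=M^{-1/n}$,
\[
\E\MSE(\psi_{1,c})\le M^{-2/n}\min_j\MSE(f_j)+\sigma^2\big(1-M^{-2/n}\big).
\]
\end{corollary}

For the flat prior, the deviation remainder is smaller than $4\sigma^2\log(M/\delta)$ by exactly $2\sigma^2(\sqrt{\log M}-\sqrt{\log(1/\delta)})^2$.

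\section{Minimax Optimality}\label{sec:minimax}

In this section we show that the preceding bounds cannot be improved. Define the minimax regrets
\[
\cR(n,M)=\sup_{\cH}\inf_\psi\sup_\eta\E R(\psi),\qquad
\cR_\delta(n,M)=\sup_{\cH}\inf_\psi\,\inf\Big\{r:\ \sup_\eta\P\big(R(\psi)>r\big)\le\delta\Big\}.
\]
Here $\cH$ ranges over dictionaries of at most $M$ vectors in $\R^n$, and $\psi$ over all estimators, possibly randomized.

\begin{theorem}\label{th:minimax}
For all $n\ge1$, $M\ge2$ and $\delta\in(0,1/2]$, we have $\cR\le\sigma^2\Psi_0$ and $\cR_\delta\le\sigma^2\Psi$. Furthermore,
\begin{align*}
\cR(n,M)&=(1+o(1))\,\sigma^2\Psi_0(n,M)&&\text{as }\min(n,M)\to\infty,\\
\cR_\delta(n,M)&=(1+o(1))\,\sigma^2\Psi(n,M,\delta)&&\text{as }\min(n,M)/\delta\to\infty .
\end{align*}
If in addition $\log M=o(n)$, then $\Psi_0$ and $\Psi$ may be replaced by $2\log M$ and $2(\sqrt{\log M}+\sqrt{\log(1/\delta)})^2$, respectively.
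\end{theorem}

The lower bounds use only $\eta\in\cH$. Consequently, misspecification costs nothing to first order. They combine random multiple packings \cite{BF63} with the hypothesis testing converse of channel coding (see \cite{PPV10}).

By Corollary~\ref{cor:free}, the single estimator $\psi_{1,1}$ is asymptotically minimax at all confidence levels when $\log M=o(n)$. At a fixed level it is also optimal to second order.

\begin{theorem}\label{th:second}
Fix $\delta\in(0,1/2]$. As $M\to\infty$ with $n\ge M$,
\[
\cR_\delta(n,M)=\sigma^2\Big(2\log M+\big(2z_\delta+o(1)\big)\sqrt{2\log M}\Big).
\]
The upper bound holds uniformly in $n\ge1$ and is attained by $\psi_{1,1}$ with the flat prior.
\end{theorem}

One may ask whether some estimator attains $\Psi$ at all levels at once when $\log M$ is proportional to $n$. The answer is negative, so the dependence on $\delta$ in Corollary~\ref{cor:Psi} is necessary.

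\begin{proposition}\label{prop:noadapt}
Fix $\varrho>0$ and let $M=\lceil e^{\varrho n}\rceil$. There exist $k,\epsilon>0$ such that, for all large $n$, some dictionary of size at most $M$ admits no estimator satisfying
\[
\sup_\eta\P\big(R(\psi)>(1+\epsilon)\sigma^2\Psi(n,M,\delta)\big)\le\delta
\]
for both $\delta=1/2$ and $\delta=e^{-kn}$.
\end{proposition}

\section{Algorithms with the Optimal Constants}\label{sec:alg}

We do not know how to evaluate $T_s$ in time polynomial in $n$ and $M$. This section shows that, for a finite dictionary, the inequality \eqref{eq:nu} is nevertheless available from efficient procedures. With the flat prior, the choice
\[
\nu=\frac{\sqrt{\log M}}{\sqrt{\log M}+\sqrt{\log(1/\delta)}}
\]
in \eqref{eq:nu} gives the remainder $2\sigma^2(\sqrt{\log M}+\sqrt{\log(1/\delta)})^2$. The two ranges of $\nu$ are handled separately.

\subsection{BMAX for $\nu\le1/2$}

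This range corresponds to $\delta\le1/M$. Here a sharper analysis of BMAX suffices, and BMAX can be computed by the gradient method of \cite{DHYZ}.

\begin{proposition}\label{prop:bmax}
For $\nu\in(0,1/2]$, the BMAX estimator $\psi=\psi_X(\sigma^2/\nu,\nu)$ satisfies \eqref{eq:nu} with probability at least $1-\delta$.
\end{proposition}

\subsection{Sequential Averaging for $\nu\ge1/2$}

Algorithm~\ref{alg:seq} splits $Y$ into $N$ independent, noisier copies, following the randomization device of Nemirovski \cite{Nem00}. It then runs a second-order weight update of the kind used in Bernstein online aggregation \cite{Win17}. Its output is a convex combination of the $f_j$, and its cost is $O(NMn)$.

\begin{algorithm}[ht]
\caption{Sequential Averaging on Cloned Observations}\label{alg:seq}
\begin{algorithmic}
\REQUIRE Observation $Y$, dictionary $\cH$, prior $\pi$, parameters $\nu,\sigma^2,N$.
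\ENSURE The estimator $\bar\psi=N^{-1}\sum_{i=1}^N\psi_i$.
\STATE Draw independent $Z_1,\dots,Z_N\sim\cN(0,\sigma^2I)$ with average $\bar Z$, and set $w_j=\pi_j$ for all $j$;
\FOR{$i=1,\dots,N$}
\STATE $\psi_i=\sum_jw_jf_j\big/\sum_jw_j$, \quad $Y_i=Y+\sqrt N(Z_i-\bar Z)$;
\STATE $w_j\leftarrow w_j\exp\big\{\frac{\nu}{N\sigma^2}\ip{f_j-\psi_i}{Y_i-\psi_i}-\frac{\nu^2}{2N\sigma^2}\|f_j-\psi_i\|^2\big\}$ for all $j$;
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{proposition}\label{prop:seq}
Let $\nu\in[1/2,1)$ and $L=\max_j\|f_j-\eta\|$. With probability at least $1-\delta$, the output $\psi=\bar\psi$ of Algorithm~\ref{alg:seq} satisfies \eqref{eq:nu} with the additional term $L^4/(N\sigma^2)$ on the right. The same bound without the term in $\delta$ holds in expectation.
\end{proposition}

\section{Conclusion}

Replacing the score function in BMAX by a Brenier map lowers the constant of model averaging from $4$ to $2$. It also yields the asymptotically exact minimax regret, in expectation and in deviation, for all relative sizes of $n$, $M$ and $\delta$. The analysis uses Gaussian noise of known variance, and we make no claim about the best constant for sub-Gaussian noise. The procedures of Section~\ref{sec:alg} need $\delta$ as an input, whereas $\psi_{1,1}$ does not. Whether $\psi_{1,1}$ itself can be computed efficiently is open.

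\appendix
\section{Proofs}

All the estimators are equivariant under a common translation or rescaling of $Y$, $\eta$ and the dictionary. We therefore take $\sigma=1$. The following known results are used.

\begin{itemize}
\item[(a)] \cite{Bre91,McC97} For densities $p,q$ on $\R^n$ with finite second moments, the Brenier map $T$ from $p$ to $q$ exists, is $p$-a.e.\ unique, and satisfies $p(x)=q(T(x))\det\nabla T(x)$ for $p$-a.e.\ $x$.
\item[(b)] \cite{Caf00}, in the form of \cite[Theorem 1]{CP23}. If moreover $p,q$ are smooth and positive, and $-\nabla^2\log p\le bI\le-\nabla^2\log q$ for some $b>0$, then $T$ is $1$-Lipschitz.
\item[(c)] The Gibbs inequality $\log\int e^F d\pi\ge\int F\,d\lambda-\cK(\lambda,\pi)$.
\item[(d)] For $\xi\sim\cN(0,I)$ and a Lipschitz map $u:\R^n\to\R^n$, we have Stein's identity $\E\ip{u}{\xi}=\E\tr\nabla u$, the Poincar\'e inequality $\E\|u-\E u\|^2\le\E\|\nabla u\|_F^2$, and the second-order identity $\E(\ip u\xi-\tr\nabla u)^2=\E\|u\|^2+\E\tr[(\nabla u)^2]$ (see \cite{BZ21}).
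\item[(e)] \cite{BH77} A $1$-Lipschitz gradient of a convex function is firmly nonexpansive.
\item[(f)] The Pr\'ekopa--Leindler inequality. If $\alpha\in(0,1)$ and nonnegative measurable functions satisfy $u(x)^\alpha v(y)^{1-\alpha}\le w(\alpha x+(1-\alpha)y)$ for all $x,y$, then $(\int u)^\alpha(\int v)^{1-\alpha}\le\int w$.
\end{itemize}

\subsection{Proof of Lemma~\ref{lem:ma}}

We have $-\nabla^2\log p_s(x)=s^{-2}I-s^{-4}C(x)\le s^{-2}I$, where $C(x)$ is the posterior covariance of $f$ given $x$. By (b), $T_s$ is $1$-Lipschitz. Its Jacobian is almost everywhere the Hessian of a convex function, so it is symmetric with eigenvalues in $[0,1]$. By (a), for almost every $x$,
\[
e^{-\|T_s(x)\|^2/2s^2}\det\nabla T_s(x)=\int e^{-\|x-f\|^2/2s^2}\,\pi(df).
\]
In particular the determinant is positive. Take logarithms, apply (c), and use $\int\|x-f\|^2\lambda(df)=\|x-f_\lambda\|^2+V(\lambda)$. \qed

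\subsection{Proof of Theorem~\ref{th:main}}

Translate so that $f_\lambda=0$. Put $a=1-\nu$, $\rho=\nu c^2/\kappa$ and $\beta=ac^2/\kappa$, and note that $\kappa+ac^2=1$. Write $T=T_s(h)$, $y=h-acT$ and $\psi=h-cT$. Expanding the squares gives
\begin{align*}
-\|y-\eta\|^2+a\|\psi-\eta\|^2&=-\nu\|h-\eta\|^2+a\nu c^2\|T\|^2,\\
\nu\|h-\eta\|^2+a\rho\|\eta\|^2&=\nu\kappa\|h-\eta/\kappa\|^2+a\nu c^2\|h\|^2 .
\end{align*}
The map $h\mapsto y$ is a bi-Lipschitz bijection of $\R^n$ with Jacobian determinant $\det(I-ac\nabla T)>0$. Since $\nu\kappa=s^{-2}$, a change of variables yields
\begin{equation}\label{eq:cov}
\E e^{\frac a2(\|\psi_{\nu,c}-\eta\|^2-\rho\|\eta\|^2)}
=\int\frac{e^{-\|h-\eta/\kappa\|^2/2s^2}}{(2\pi)^{n/2}}\;e^{\frac{a\nu c^2}{2}(\|T\|^2-\|h\|^2)}\det(I-ac\nabla T)\,dh .
\end{equation}
As $a\nu c^2s^2=\beta$, inequality \eqref{eq:ma} gives
\[
e^{\frac{a\nu c^2}{2}(\|T\|^2-\|h\|^2)}\le e^{\frac{a\nu c^2}{2}V(\lambda)+\beta\cK(\lambda,\pi)}(\det\nabla T)^\beta .
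\]
For each eigenvalue $t\in(0,1]$ of $\nabla T$, the weighted arithmetic--geometric mean inequality gives
\[
\Big(\frac tc\Big)^{1-\kappa}\Big(\frac{1-act}{\kappa}\Big)^{\kappa}\le act+(1-act)=1,
\]
that is, $t^\beta(1-act)\le\kappa c^\beta$. Hence $(\det\nabla T)^\beta\det(I-ac\nabla T)\le\kappa^nc^{n\beta}$. The remaining Gaussian factor in \eqref{eq:cov} integrates to $s^n$. Therefore \eqref{eq:cov} is at most
\[
(s\kappa)^n\exp\Big\{\frac{a\nu c^2}{2}V(\lambda)+\beta\big(\cK(\lambda,\pi)+n\log c\big)\Big\}.
\]
Since $(s\kappa)^2=\kappa/\nu$, this is the claim. \qed

\subsection{Proof of Lemma~\ref{lem:transfer}}

We need a known infimum convolution inequality \cite{Mau91,BGL01}, whose short proof is included.

\begin{lemma}\label{lem:pl}
Let $q>1$, and let $F,G$ be measurable with $G(x)\le F(x')+\frac{q}{2(q-1)}\|x-x'\|^2$ for all $x,x'$. Then $\E e^{G(\xi)}\le(\E e^{F(\xi)/q})^q$.
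\end{lemma}

\begin{proof}
Let $\phi$ be the standard normal density, $\alpha=1/q$ and $x'=\alpha x+(1-\alpha)y$. The hypothesis gives $\alpha G(x)\le\alpha F(x')+\frac{\alpha(1-\alpha)}2\|x-y\|^2$. Also $\phi(x')=\phi(x)^\alpha\phi(y)^{1-\alpha}e^{\alpha(1-\alpha)\|x-y\|^2/2}$. Apply (f) with $u=e^G\phi$, $v=\phi$ and $w=e^{\alpha F}\phi$.
\end{proof}

Translate so that $g=0$, and define
\[
r(\eta,x)=\|\psi(\eta+x)-\eta\|^2-\|\eta\|^2 .
\]
Fix $\theta\in(0,1)$ and $x,x'\in\R^n$. Put $u=\psi(\eta+x)$, $u'=\psi(\theta\eta+x')$ and $d=u-u'$. Firm nonexpansiveness gives
\[
\|d\|^2\le(1-\theta)\ip d\eta+\ip d{x-x'}\le(1-\theta)\ip d\eta+\tfrac12\|d\|^2+\tfrac12\|x-x'\|^2 .
\]
Thus $-2\ip d\eta\le(\|x-x'\|^2-\|d\|^2)/(1-\theta)$. By convexity, $\|u\|^2\le\|u'\|^2/\theta+\|d\|^2/(1-\theta)$. Inserting both bounds into $r(\eta,x)=\|u\|^2-2\ip{u'}\eta-2\ip d\eta$, we obtain
\begin{equation}\label{eq:det}
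r(\eta,x)\le\frac{r(\theta\eta,x')}{\theta}+\frac{\|x-x'\|^2}{1-\theta}.
\end{equation}
So Lemma~\ref{lem:pl} applies, for every $q>1$, to $G=\frac{1-\theta}2r(\eta,\cdot)$ and $F=\frac{1-\theta}{2\theta}r(\theta\eta,\cdot)$. Since $|F|$ grows at most quadratically, $(\E e^{F/q})^q\to e^{\E F}$ as $q\to\infty$. Hence
\begin{equation}\label{eq:mgf}
\E\exp\Big\{\frac{1-\theta}2r(\eta,\xi)\Big\}\le\exp\Big\{\frac{1-\theta}{2\theta}\E r(\theta\eta,\xi)\Big\}.
\end{equation}
By assumption $\E r(\theta\eta,\xi)\le\Gamma$. Markov's inequality then gives $r(\eta,\xi)\le\Gamma/\theta+2\log(1/\delta)/(1-\theta)$ with probability at least $1-\delta$. The infimum of this bound over $\theta$ is $(\sqrt\Gamma+\sqrt{2\log(1/\delta)})^2$. \qed

\subsection{Proof of Theorem~\ref{th:free}}

Write $T=T_1(Y)$. Stein's identity gives
\[
\E\|\psi_{1,c}-\eta\|^2=\E\|\xi-cT\|^2=n+\E\big[c^2\|T\|^2-2c\tr\nabla T\big].
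\]
From $\log t\le\log c+t/c-1$ we get $\log\det\nabla T\le n\log c+c^{-1}\tr\nabla T-n$. By \eqref{eq:ma},
\[
c^2\|T\|^2-2c\tr\nabla T\le c^2\big(\|Y-f_\lambda\|^2+V(\lambda)+2\cK(\lambda,\pi)+2n\log c-2n\big).
\]
Since $\E\|Y-f_\lambda\|^2=\|\eta-f_\lambda\|^2+n$, the first claim follows. Its case $\eta=f_\lambda$ shows that $\Gamma\ge0$.

The map $y\mapsto y-cT_1(y)$ is a Lipschitz gradient whose Jacobian has eigenvalues in $[0,1]$. It is therefore firmly nonexpansive by (e), and Lemma~\ref{lem:transfer} with $g=f_\lambda$ gives the second claim. \qed

\subsection{Proof of Theorem~\ref{th:minimax}}

The upper bounds are Corollaries~\ref{cor:Psi} and~\ref{cor:free}. For the lower bounds we repeatedly use a consequence of Chebyshev's inequality. If $\log(dQ/dP)$ has mean at most $nb$ and variance $O(n)$ under $Q$, then for each fixed $b'>b$, uniformly over events $E$,
\begin{equation}\label{eq:com}
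Q(E)\le e^{nb'}P(E)+o(1).
\end{equation}
The variance condition holds uniformly for the Gaussian laws below, because their covariances are fixed multiples of $I$ and their means have norm $O(\sqrt n)$. Adjoining independent randomness changes nothing, so randomized estimators are covered. We write $\ell=\log M$ and $\ell_\delta=\log(1/\delta)$.

\begin{lemma}\label{lem:pack}
Fix $\varrho,v>0$ and $0<D<ve^{-2\varrho}$, and let $m=\lceil e^{n\varrho}\rceil$. For large $n$ there are $g_1,\dots,g_m\in\R^n$ with $(1-1/n)\sqrt{nv}\le\|g_j\|\le\sqrt{nv}$ and the following property. If $\alpha,\tau>0$ are fixed with $1+\alpha^2v/\tau^2<e^{2\varrho}$, and $Q_j=\cN(\alpha g_j,\tau^2I)$, then
\[
\sup_\psi\frac1m\sum_{j=1}^mQ_j\big(\|\psi-g_j\|^2\le nD\big)\to0 .
\]
\end{lemma}

\begin{proof}
Choose $\epsilon>0$ with $\gamma:=e^\varrho(\sqrt D+\epsilon)/\sqrt v<1$. Draw the $g_j$ independently and uniformly from the stated shell, which has at least half the volume of the ball of radius $\sqrt{nv}$. A fixed ball of radius $(\sqrt D+\epsilon)\sqrt n$ contains a given $g_j$ with probability at most $2\gamma^ne^{-n\varrho}$. It thus contains $J$ or more of them with probability at most $(4\gamma^n)^J$.

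A ball of radius $\sqrt{nD}$ that meets the shell has its center within $2\sqrt{nv}$ of the origin. These centers admit an $\epsilon\sqrt n$-net of size at most $(1+4\sqrt v/\epsilon)^n$. For a large enough constant $J$, a union bound therefore produces points such that every ball of radius $\sqrt{nD}$ contains fewer than $J$ of them.

Let $E_j=\{\|\psi-g_j\|^2\le nD\}$ and $Q_0=\cN(0,(\tau^2+\alpha^2v)I)$. Then $\sum_jQ_0(E_j)\le J$. Since $\|g_j\|^2\le nv$, we have $\cK(Q_j,Q_0)\le\frac n2\log(1+\alpha^2v/\tau^2)$. By \eqref{eq:com}, for some $b'<\varrho$ the average of the $Q_j(E_j)$ is at most $Je^{nb'}/m+o(1)$, which tends to $0$.
\end{proof}

\begin{lemma}\label{lem:lower}
Suppose that $n\to\infty$, $\delta\le1/2$, $\liminf\ell/n\ge\varrho>0$ and $\liminf\ell_\delta/n\ge k\ge0$. Put $c=e^{-\varrho}$. If $\tau\ge1$ and $w\ge0$ satisfy $w^2+\tau^2-1-\log\tau^2\le2k$, then
\[
\liminf\cR_\delta/n\ge\big(\tau\sqrt{1-c^2}+cw\big)^2 .
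\]
Also $\liminf\cR/n\ge1-c^2$.
\end{lemma}

\begin{proof}
By continuity we may assume that either $(\tau,w)=(1,0)$ or the constraint is strict. Take $0<\varrho'<\varrho''<\varrho$, and define $v$ and $\alpha$ by
\[
\alpha\sqrt v=\tau\sqrt{e^{2\varrho'}-1},\qquad(1-\alpha)\sqrt v=w .
\]
Let $0<D<c^2v$, and use as dictionary the points of Lemma~\ref{lem:pack} with rate $\varrho''$. For large $n$ there are at most $M$ of them. Let $P_j=\cN(g_j,I)$, and let $E_j$ be as above. Under $P_j$ the regret equals $\|\psi-g_j\|^2$.

Since $1+\alpha^2v/\tau^2=e^{2\varrho'}$, for every estimator there is an index $j$ with $Q_j(E_j^c)=1-o(1)$. If $(\tau,w)=(1,0)$, then $Q_j=P_j$, so $\cR_\delta\ge nD$ and $\cR\ge(1-o(1))nD$. Otherwise, we use
\[
\cK(Q_j,P_j)\le\tfrac n2\big(w^2+\tau^2-1-\log\tau^2\big).
\]
By \eqref{eq:com} there is $k'<k$ with $P_j(E_j^c)\ge e^{-nk'}/2>\delta$ for large $n$, and again $\cR_\delta\ge nD$. Finally let $D\uparrow c^2v$ and $\varrho'\uparrow\varrho$.
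\end{proof}

We now prove the asymptotics of $\cR_\delta$. Put $d=\min(n,\ell)$, so that $d+\ell_\delta\to\infty$. It suffices to consider subsequences along which $\ell_\delta/d$, $\ell/n$ and $\ell_\delta/n$ converge in $[0,\infty]$.

\emph{Case 1: $\ell_\delta/d\to\infty$.} By \eqref{eq:Psibound}, $\Psi\le(\sqrt{2d}+\sqrt{2\ell_\delta})^2=(2+o(1))\ell_\delta$. Take the dictionary $\{te_1,-te_1\}$ with $0<t<z_\delta$. The two events $\{\|\psi\mp te_1\|<t\}$ are disjoint, and every test between the two means has an error probability of at least $1-\Phi(t)>\delta$. Hence $\cR_\delta\ge z_\delta^2=(2+o(1))\ell_\delta$.

In the remaining cases $\ell_\delta/d$ is bounded, so $d\to\infty$.

\emph{Case 2: $\ell/n\to\varrho\in(0,\infty]$.} Then $\ell_\delta/n\to k<\infty$. With $c=e^{-\varrho}\in[0,1)$ and $a\in[0,1)$, put
\[
\tau_a^2=\frac{1-ac^2}{1-a},\qquad D_a=\frac{1-c^2}{(1-a)(1-ac^2)},\qquad w_a=ac\sqrt{D_a}.
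\]
Direct calculation gives
\[
\big(\tau_a\sqrt{1-c^2}+cw_a\big)^2=D_a,\qquad w_a^2+\tau_a^2-1=aD_a .
\]
The function $a\mapsto w_a^2+\tau_a^2-1-\log\tau_a^2$ is continuous, vanishes at $0$, and tends to infinity as $a\to1$. Choose $a$ at which it equals $2k$. Lemma~\ref{lem:lower} gives $\liminf\cR_\delta/n\ge D_a$; when $\varrho=\infty$, apply it with finite rates tending to infinity. If $k>0$, then $a>0$, and \eqref{eq:Psi} gives
\[
\limsup\Psi/n\le(\log\tau_a^2+2k)/a=D_a .
\]
If $k=0$, then $a=0$, and \eqref{eq:Psibound} gives $\limsup\Psi/n\le1-c^2=D_0$.

\emph{Case 3: $\ell/n\to0$.} Then $\ell_\delta/\ell\to k<\infty$. The minimax regrets are nondecreasing in $n$: one can pad a dictionary with zeros, simulate the extra observations, and project the estimate. Fix $\varrho>0$, and apply Lemma~\ref{lem:lower} in dimension $\lceil\ell/\varrho\rceil\le n$ with $\tau=1$ and $w=\sqrt{2k\varrho}$. This gives
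\[
\liminf\frac{\cR_\delta}\ell\ge\frac1\varrho\Big(\sqrt{1-e^{-2\varrho}}+e^{-\varrho}\sqrt{2k\varrho}\Big)^2 .
\]
As $\varrho\downarrow0$ the right side tends to $2(1+\sqrt k)^2$, which matches \eqref{eq:Psibound}.

The asymptotics of $\cR$ follow in the same way from Cases 2 and 3, using the last claim of Lemma~\ref{lem:lower}. If $\ell=o(n)$, only Cases 1 and 3 occur and $d=\ell$. This proves the final statement of the theorem. \qed

\subsection{Proof of Theorem~\ref{th:second}}

\emph{Lower bound.} Put $\ell=\log M$ and $J=\lceil\ell\rceil$. Take $f_j=be_j$ with $0<b<z_{J/M}+z_\delta$. Any $J$ of these points have average squared distance at least $(1-1/J)b^2$ from any point. So fewer than $J$ of the events $E_j=\{\|\psi-f_j\|^2<(1-1/J)b^2\}$ can occur together, and some $E_j$ has probability at most $J/M$ under $\cN(0,I)$. By the Neyman--Pearson lemma, its probability under $\cN(f_j,I)$ is at most $\Phi(b-z_{J/M})<1-\delta$. Since $z_{J/M}=\sqrt{2\ell}-o(1)$,
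\[
\cR_\delta\ge(1-1/J)(z_{J/M}+z_\delta)^2=2\ell+(2z_\delta+o(1))\sqrt{2\ell}.
\]

\emph{Upper bound.} Fix $j$ and translate so that $f_j=0$. Let $\psi(y)=y-T_1(y)$ and $A=\nabla\psi$, and let $r$ be as in the proof of Lemma~\ref{lem:transfer}. It suffices to show, for each fixed $t>0$ and uniformly in $n$, $\cH$ and $\eta$, that
\begin{equation}\label{eq:clt}
\P\big(r(\eta,\xi)>2\ell+2t\sqrt{2\ell}\big)\le1-\Phi(t)+o(1).
\end{equation}

We have $r(\eta,\xi)=\|T_1(Y)\|^2-\|Y\|^2+2\ip\psi\xi$. By \eqref{eq:ma} and $\log(1-x)\le-x-x^2/2$, almost surely
\[
r(\eta,\xi)\le2\ell+2\big(\ip\psi\xi-\tr A\big)-\|A\|_F^2 .
\]
Put $S(\eta)=2\ell-\E r(\eta,\xi)$, $m=m(\eta)=\E\psi(\eta+\xi)$ and $W=\ip{\psi-m}\xi-\tr A$. By (d),
\begin{equation}\label{eq:W}
\E\|\psi-m\|^2\le\E\|A\|_F^2\le S(\eta),\qquad \E W^2\le2S(\eta),\qquad r(\eta,\xi)\le2\ell+2\ip m\xi+2W .
\end{equation}

Next we bound $\|m\|$. The function $\bar r(\eta)=\|m\|^2-2\ip m\eta$ equals $\E r(\eta,\xi)-\E\|\psi-m\|^2$, so it lies in $[2\ell-2S(\eta),2\ell]$. For $\theta\in(0,1)$, let $\eta'=\theta\eta-\theta(1-\theta)m$ and $m'=m(\eta')$. Expanding both sides shows that
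\[
\frac{\bar r(\eta')}\theta-\bar r(\eta)-(1-\theta)\|m\|^2
=\frac{1+\theta}{\theta(1-\theta)}\|m'-\theta m\|^2+\frac{2}{1-\theta}\Big(\ip{m-m'}{\eta-\eta'}-\|m-m'\|^2\Big).
\]
The right side is nonnegative, because $m(\cdot)$ is an average of firmly nonexpansive maps and hence is firmly nonexpansive. Thus $\|m\|^2\le2\ell/\theta+2S(\eta)/(1-\theta)$ for all $\theta$, which gives
\begin{equation}\label{eq:m}
\|m(\eta)\|\le\sqrt{2\ell}+\sqrt{2S(\eta)}.
\end{equation}

Now take $\theta=1-\ell^{-3/4}$. If $S(\theta\eta)\ge\ell^{7/8}$, then \eqref{eq:mgf} and Markov's inequality give
\[
\P\big(r(\eta,\xi)>2\ell\big)\le\exp\big\{\ell^{-1/2}/\theta-\ell^{1/8}/2\big\}=o(1).
\]
Otherwise, \eqref{eq:det} gives $r(\eta,\xi)\le r(\theta\eta,\xi)/\theta$, and we apply \eqref{eq:W} and \eqref{eq:m} at the point $\theta\eta$. The event in \eqref{eq:clt} then implies
\[
\ip m\xi+W>\theta t\sqrt{2\ell}-(1-\theta)\ell=(t-o(1))\sqrt{2\ell}.
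\]
Here $\E W^2\le2\ell^{7/8}=o(\ell)$, and $\ip m\xi$ is centered normal with variance at most $(2+o(1))\ell$. This proves \eqref{eq:clt}. \qed

\subsection{Proof of Proposition~\ref{prop:noadapt}}

Put $c=e^{-\varrho}$, $D_0=1-c^2$, $v_0=D_0/c^2$ and $t=1+\sqrt{2k/v_0}$, with $k>1$. By \eqref{eq:Psibound}, $\Psi(n,M,1/2)\le n(D_0+o(1))$. The choice $a=1-1/k$ in \eqref{eq:Psi} gives $\Psi(n,M,e^{-kn})\le nD_1$, where
\[
D_1=\frac k{k-1}(2k+\log k)=2k+O(\log k).
\]
Since $t-1$ grows like $\sqrt k$, we can fix $k$ with $D_1<D_0+2k+2(t-1)D_0$. Comparing derivatives at $\mu=0$, we find a small $\mu\in(0,1)$ such that, with $b=1+\mu(t-1)$,
\[
(1-\mu)D_0+\mu D_1-\mu(1-\mu)(t-1)^2v_0<b^2c^2v_0 .
\]
By continuity there are $\epsilon>0$, $v\in(0,v_0)$ and $D\in(0,c^2v)$ with
\begin{equation}\label{eq:gap}
(1+\epsilon)\big((1-\mu)D_0+\mu D_1\big)-\mu(1-\mu)(t-1)^2v<b^2D .
\end{equation}
Take the points $g_j$ of Lemma~\ref{lem:pack} with a rate strictly between $\frac12\log(1+v)$ and $\varrho$. Let the dictionary consist of all $g_j$ and all $tg_j$. For large $n$ its size is at most $M$.

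Suppose that $\psi$ satisfies both bounds of the proposition, and let $Y\sim\cN(g_j,I)$. Then $\|\psi-g_j\|^2\le(1+\epsilon)n(D_0+o(1))$ with probability at least $1/2$. The divergence of $\cN(g_j,I)$ from $\cN(tg_j,I)$ is at most $nkv/v_0$, and $v<v_0$. So \eqref{eq:com} and the bound at $\eta=tg_j$ show that $\|\psi-tg_j\|^2\le(1+\epsilon)nD_1$ with probability $1-o(1)$. Now
\[
b^2\|\psi/b-g_j\|^2=(1-\mu)\|\psi-g_j\|^2+\mu\|\psi-tg_j\|^2-\mu(1-\mu)(t-1)^2\|g_j\|^2 .
\]
By \eqref{eq:gap}, $\|\psi/b-g_j\|^2\le nD$ with probability at least $1/2-o(1)$, uniformly in $j$. This contradicts Lemma~\ref{lem:pack} with $\alpha=\tau=1$. \qed

\subsection{Proof of Proposition~\ref{prop:bmax}}

By \cite[Theorem 1]{DHYZ}, $\psi=f_{\hat\lambda}$, where $\hat\lambda$ minimizes
\[
Q(\mu)=\|f_\mu-Y\|^2+\nu V(\mu)+\tfrac2\nu\cK(\mu,\pi)
\]
over the simplex. Translate so that $f_\lambda=0$. The function $Q(\mu)-(1-\nu)\|f_\mu\|^2$ is convex, so $Q(\lambda)\ge Q(\hat\lambda)+(1-\nu)\|\psi\|^2$. Put
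\begin{equation}\label{eq:U}
U=\|\psi-\eta\|^2-\|f_\lambda-\eta\|^2-\nu V(\lambda)-\tfrac2\nu\cK(\lambda,\pi).
\end{equation}
Using $V(\hat\lambda)=\sum_j\hat\lambda_j\|f_j\|^2-\|\psi\|^2$, we obtain
\[
U\le2\ip\xi\psi-\nu\sum_j\hat\lambda_j\|f_j\|^2-\tfrac2\nu\cK(\hat\lambda,\pi)-(1-2\nu)\|\psi\|^2 .
\]
Let $H(x)=\log\sum_j\pi_je^{\nu\ip x{f_j}-\nu^2\|f_j\|^2/2}$, so that $\E e^{H(\xi)}=1$. If $\nu=1/2$, then (c) gives $U/4\le H(\xi)$. If $\nu<1/2$, write $\xi=x'+(\xi-x')$. Then (c) gives, for every $x'$,
\[
U\le\frac2\nu H(x')+\frac{\|\xi-x'\|^2}{1-2\nu},
\]
and we apply Lemma~\ref{lem:pl} with $q=(1-\nu)/\nu$, $G=(1-\nu)U/2$ and $F=qH$. In both cases $\E e^{(1-\nu)U/2}\le1$, and Markov's inequality finishes the proof. \qed

\subsection{Proof of Proposition~\ref{prop:seq}}

The vectors $\xi_i=Y_i-\eta$ are jointly Gaussian and uncorrelated, so they are independent $\cN(0,NI)$ vectors. Each $\psi_i$ is determined by $\xi_1,\dots,\xi_{i-1}$. Put $a=1-\nu$ and $g=f_\lambda$. Let $x_{ij}$ be the exponent in the update of $w_j$ at step $i$, and let $W_i$ be the sum of the weights after that step, with $W_0=1$. Define
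\[
X_i=\exp\Big\{\frac aN\ip{\psi_i-g}{\xi_i}-\frac{a^2}{2N}\|\psi_i-g\|^2\Big\}.
\]
From $2\ip{g-\psi_i}{\eta-\psi_i}=\|g-\psi_i\|^2+\|\psi_i-\eta\|^2-\|g-\eta\|^2$ we get
\[
\frac2\nu\sum_j\lambda_jx_{ij}=\frac1N\Big(\|\psi_i-\eta\|^2-\|g-\eta\|^2-\nu V(\lambda)\Big)-\frac2a\log X_i .
\]
By (c), $\sum_i\sum_j\lambda_jx_{ij}\le\log W_N+\cK(\lambda,\pi)$. Define $U$ by \eqref{eq:U} with $\psi=\bar\psi$. Convexity of the squared norm then gives
\[
e^{aU/2}\le\prod_{i=1}^N(W_i/W_{i-1})^{a/\nu}X_i .
\]

Condition on the first $i-1$ steps, and let $\mu$ denote the normalized weights, so that $\psi_i=f_\mu$. The factor $X_i$ is the likelihood ratio that shifts the mean of $\xi_i$ to $a(\psi_i-g)$. Under the shifted law, $Y_i-\psi_i\sim\cN(u,NI)$ with $u=\eta-\nu\psi_i-ag$, and $\|u\|\le L$. The mean of $W_i/W_{i-1}$ under this law is
\[
\sum_j\mu_j\exp\Big\{\frac\nu N\ip{f_j-\psi_i}u\Big\}\le\exp\Big\{\frac{\nu^2L^4}{2N^2}\Big\}.
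\]
The inequality is Hoeffding's lemma: the exponents have $\mu$-mean zero and lie in an interval of length $2\nu L^2/N$. Since $a/\nu\le1$, Jensen's inequality bounds the conditional mean of $(W_i/W_{i-1})^{a/\nu}X_i$ by $\exp\{a\nu L^4/(2N^2)\}$. Iterating gives
\[
\E\exp\Big\{\frac a2\Big(U-\frac{L^4}N\Big)\Big\}\le1 .
\]
The two claims follow from the inequalities of Markov and Jensen. \qed

\end{document}
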